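\documentclass{optica-article}
\journal{oe}
\usepackage{indentfirst}
\usepackage{tikz}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Blanked interference circuits for distortion-free readout of InGaAs/InP avalanche photodiodes up to the full gating rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A readout that notches out the gating frequency of an avalanche photodiode (APD) also removes part of the avalanche signal. We show that the resulting distortion grows at least in proportion to the avalanche rate, however narrow the notch, and reaches about 60~\% of the signal power for 150--200~ps pulses under 1.25~GHz gating. We then propose a blanked interference circuit (BIC), which maintains its null using only the idle part of each gating cycle. We prove that it passes avalanches confined to the rest of the cycle without distortion, even when every gate fires. It stays locked under gain and phase errors of 20~\% and $24^\circ$, where a passive 80~dB null tolerates 0.01~\% and $0.006^\circ$. For an assumed noise and drift budget and ideal control electronics, one stage rejects a two-harmonic capacitive response by at least 102~dB. Its steady-state sensitivity to pulse tails is the lowest possible, and with a suitable gain it approaches the noise limit of all causal distortion-free readouts. All results are analytical, and no device has been built.
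\end{abstract}

\section*{Introduction}

Gigahertz-gated InGaAs/InP avalanche photodiodes (APDs) count telecom photons without cryogenics and are widely used in quantum key distribution (QKD) \cite{yuan2018,yu2024}. A short gate keeps the avalanche charge small, and with it the afterpulsing. It also leaves the avalanche buried under a capacitive response that can be a hundred times larger. The readout has to remove this response, keep it removed while components drift, and preserve the avalanche.

Existing circuits meet these demands in part. Filtering \cite{namekata2006} is stable and remains in use in the newest modules and devices \cite{xu2025,cui2026}, but it reshapes the pulse. Self-differencing \cite{yuan2007} has reached 1~GC/s with a 2~GHz clock \cite{patel2012}, but cancellation between consecutive avalanches limits it to half the gating frequency \cite{comandar2015}. Subtracting a synthesised reference has given over 65~dB of suppression \cite{restelli2013}. It requires accurate matching, which in balanced detectors has been maintained by feedback from the output residual \cite{scarcella2015,sanzaro2018}.

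Fan \textit{et al.}\ \cite{fan2023} introduced the ultra-narrowband interference circuit (UNIC), with up to 80~dB of rejection and about 14~dB of loss per stage. They measured 1~\% afterpulsing at 21.2~\% efficiency and count rates of up to 700~MC/s at 1.25~GHz. Yan \textit{et al.}\ \cite{yan2023} later held the rejection above 70~dB over 20--50~$^\circ$C using a temperature look-up table. They also saw the count rate fall in bright light, and explained that a nearly periodic avalanche train is rejected along with the capacitive response.

Here we quantify this loss for all such readouts and propose a blanked interference circuit (BIC) that avoids it. Its ingredients have precedents. Feedback cancellation of tones is classical \cite{widrow1975}. Suspending the adaptation during a pulse is used in gated baseline restorers \cite{knoll2010} and in mains cancellers for biomedical signals \cite{martens2006}. The closest idea we know is Toda's masking of pulses that are phase-locked to the interference \cite{toda2011}. In a gated APD, however, every period of the interference may hold a pulse, so the part that matters for discrimination can never be observed cleanly. Our contribution is a readout for this situation, explicit bounds on its performance for arbitrary avalanche patterns, and matching limits on all other readouts.

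\section*{Detector model}

Let $f_g=1/T$ be the gating frequency and $\omega=2\pi f_g$. We write the APD output as
\begin{equation}
x(t)=\phi(t)\tp c(t)+a(t)+n(t),
\end{equation}
where
\begin{equation}
\phi(t)=\sqrt2\,(\cos\omega t,\dots,\cos K\omega t,\ \sin\omega t,\dots,\sin K\omega t)\tp .
\end{equation}
The unknown, slowly varying vector $c$ holds the quadratures of the capacitive response. The avalanche train $a$ includes its DC component. The noise $n$ is white and Gaussian with two-sided spectral density $N$, and is independent of $a$ and $c$. Angle brackets denote averages over whole gating periods, and $\Ex$ denotes expectation. Thus $\av{\phi\phi\tp}=I$, $|\phi|^2=2K$, and $|c|$ is the root-mean-square (rms) capacitive voltage. Examples use $T=800$~ps and $K=2$, the two harmonics removed in Ref.~\cite{fan2023}.

We refer the readout output $y$ to its input by removing the overall gain and delay, and define the residual $r=y-a-n$. Under steady illumination $\Ex a=p\bar a$, where $p$ is the avalanche probability per gate and $\bar a(t)=\sum_k\alpha_ke^{ik\omega t}$ is the mean pulse repeated every period. We define the systematic distortion as
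\begin{equation}
\Delta=\frac{\av{(\Ex r)^2}}{p\av{\bar a^2}} .
\end{equation}
For identical, non-overlapping pulses the denominator is the avalanche signal power.

We call a readout \emph{line-nulling} if its steady mean output has no component at $f_g,\dots,Kf_g$. This covers every linear time-invariant circuit with nulls there, including filters, self-differencers and the UNIC chain. It also covers any servo that drives those output lines to zero. For such a readout, the Fourier coefficients of $\Ex r$ at $1\le|k|\le K$ equal $-p\alpha_k$, so Parseval's identity gives
\begin{equation}
\Delta\ \ge\ pF,\qquad F=\frac{2\sum_{k=1}^K|\alpha_k|^2}{\av{\bar a^2}} .
\label{eq:floor}
\end{equation}
The notch width does not appear in this bound.

As an illustration, take Gaussian pulses $A\exp(-t^2/2\sigma^2)$ with negligible overlap. With $q=\exp(-2\pi^2\sigma^2/T^2)$, we have $\alpha_k=A\sqrt{2\pi}(\sigma/T)q^{k^2}$ and $\av{\bar a^2}=A^2\sqrt\pi\,\sigma/T$. Arbitrarily narrow notches at $f_g$ and $2f_g$ lower the signal at the gate centre by $\kappa pA$, and
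\begin{equation}
F=4\sqrt\pi\,\frac{\sigma}{T}\,(q^2+q^8),\qquad
\kappa=2\sqrt{2\pi}\,\frac{\sigma}{T}\,(q+q^4).
\end{equation}
A full width at half maximum of 150~ps gives $F=0.647$ and $\kappa=0.59$. For 200~ps, $F=0.609$ and $\kappa=0.64$, and $\kappa$ rises to 0.91 if the DC component is lost too. A narrow notch therefore preserves the pulses only while $p$ is small.

\section*{Blanked interference circuit (BIC)}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,font=\small,box/.style={draw,minimum height=6mm}]
\node[box] (apd) at (0,0) {APD};
\node[box] (ca) at (2,0) {CPL};
\node[box] (amp) at (5,0) {AMP};
\node[box] (cb) at (8,0) {CPL};
\node[box] (disc) at (10,0) {DISC};
\node[box] (sg) at (0,-1.4) {SG};
\node[box] (vm) at (2,-1.4) {VM};
\node[box] (acc) at (4,-1.4) {ACC};
\node[box] (iq) at (6,-1.4) {I/Q};
\node[box] (sw) at (8,-1.4) {SW};
\draw[->] (apd)--node[above]{$x$}(ca);
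\draw[->] (ca)--node[above]{$y$}(amp);
\draw[->] (amp)--(cb); \draw[->] (cb)--(disc); \draw[->] (cb)--(sw);
\draw[->] (sw)--node[above]{$by$}(iq);
\draw[->] (iq)--node[above]{$z$}(acc);
\draw[->] (acc)--node[above]{$\theta$}(vm);
\draw[->] (vm)--node[right]{$-u$}(ca);
\draw[->] (sg)--(vm); \draw[->] (sg)--(apd);
\end{tikzpicture}
\caption{Schematic of the BIC. ACC: accumulator; AMP: amplifier; CPL: coupler; DISC: discriminator; I/Q: quadrature demodulators; SG: signal generator, which also clocks SW and I/Q; SW: blanking switch; VM: vector modulators, one per harmonic.}
\label{fig:bic}
\end{figure}

The mean avalanche train shares its frequencies with the capacitive response, but it occupies only part of the cycle. The circuit in Fig.~\ref{fig:bic} uses this difference. Vector modulators with control vector $\theta$ produce a reference $u$, and the output is
\begin{equation}
y=x-u,\qquad u(t)=\phi(t)\tp G(t)\theta(t).
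\end{equation}
The unknown matrix $G$ describes the gains and phases of the reference arm and is nominally $I$. The residual is $r=\phi\tp\varepsilon$, where $\varepsilon=c-G\theta$. The signal path has no filter or switch, and two ideal 9:1 couplers attenuate it by 0.9~dB.

A monitor copy of $y$ passes through a switch with $T$-periodic transmission $0\le b(t)\le1$. The switch is off in a window around each avalanche and on during an idle interval. Time is divided into frames starting at $t_j=j\tau$. In frame $j$ the control is held at $\theta_j$ for $L$ gating periods, over which the demodulators take an average $\av{\cdot}_j$. The update is
\begin{equation}
z_j=\av{b\phi y}_j,\qquad \theta_{j+1}=\theta_j+Mz_j+o_j ,
\label{eq:update}
\end{equation}
where $M$ is a fixed gain matrix and $o_j$ represents electronic offsets and rounding. In the rest of the frame, $\theta$ moves along the straight line from $\theta_j$ to $\theta_{j+1}$ on a fixed schedule. Photon counting continues throughout.

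The central property follows directly. If the avalanches are confined to the window, then $ba=0$ and $a$ drops out of Eq.~(\ref{eq:update}). By induction on $j$, every $\theta_j$ takes the value it would have without avalanches, for the same $c$ and $n$. Hence
\begin{equation}
y(t)=y_{\rm dark}(t)+a(t).
\label{eq:exact}
\end{equation}
This identity holds for any pulse shapes, heights, timing jitter within the window and firing pattern. The readout introduces neither memory between avalanches nor dead time.

It remains to show that the idle interval suffices to null the capacitive response inside the window. This is governed by
\begin{equation}
\Gamma=\av{b\phi\phi\tp},
\end{equation}
a matrix of the prolate type \cite{slepian1978}. Clearly $\Gamma\le I$. Its smallest eigenvalue $\lambda$ is positive, because a non-zero trigonometric polynomial cannot vanish on an interval. For any waveform $f$,
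\begin{equation}
\sqrt\lambda\,\bigl|\Gamma^{-1}\av{b\phi f}\bigr|\ \le\ \bigl|\Gamma^{-1/2}\av{b\phi f}\bigr|\ \le\ \av{bf^2}^{1/2}.
\label{eq:proj}
\end{equation}
To see this, put $v=\Gamma^{-1}\av{b\phi f}$. The first inequality is $\lambda|v|^2\le v\tp\Gamma v$. The second follows from Cauchy--Schwarz, since $v\tp\Gamma v=\av{b(\phi\tp v)f}\le(v\tp\Gamma v)^{1/2}\av{bf^2}^{1/2}$. Taking $f=\phi\tp s(t)$ and using $\av{b|\phi|^2}=\trace\Gamma$, we also obtain
\begin{equation}
\bigl|\Gamma^{-1}\av{b\phi\phi\tp s}\bigr|\le\beta\max_t|s(t)|,\qquad \beta=\sqrt{\trace\Gamma/\lambda}.
\label{eq:beta}
\end{equation}

Our example uses an ideal switch that blanks half of the cycle, $|t|<200$~ps. Integration over $\pi/2<\omega t<3\pi/2$ splits $\Gamma$ into a cosine block and a sine block,
\begin{equation}
\Gamma=\begin{pmatrix}\frac12&-\frac{2}{3\pi}\\[2pt]-\frac{2}{3\pi}&\frac12\end{pmatrix}\oplus
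\begin{pmatrix}\frac12&-\frac{4}{3\pi}\\[2pt]-\frac{4}{3\pi}&\frac12\end{pmatrix}.
\end{equation}
The eigenvalues are $\frac12\pm\frac2{3\pi}$ and $\frac12\pm\frac4{3\pi}$. Therefore $1/\lambda=13.23$, $\beta=5.14$, $\trace\Gamma^{-1}=19.19$ and $\trace\Gamma^{-1/2}=7.73$.

\section*{Results and discussion}

We first bound the residual in the presence of mismatch, drift, noise and pulse tails. Set $M=\Gamma^{-1}$, and let $\theta^*=G^{-1}c$ be the control that would cancel perfectly. Let $G(t)$ and $c(t)$ be deterministic, let $C$ be the nominal value of $|c|$, and let $\|\cdot\|$ be the spectral norm. We assume the following in every frame:
\begin{itemize}
\item[(i)] the mismatch obeys $\|I-G(t)\|\le\rho$;
\item[(ii)] between any two instants of the frame, $G$ changes by at most $\delta$ and $\theta^*$ by at most $\delta C$, with $\rho'=\rho+\beta\delta<1$;
\item[(iii)] the tails and offsets obey $\av{ba^2}_j\le\ell^2$ and $|o_j|\le o$.
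\end{itemize}
Then, for any initial control and any avalanche pattern, $\varepsilon(t)$ is the sum of a transient decaying as $\rho'^{\,j}$, a part of norm at most $R_d$, and a zero-mean Gaussian part of rms norm at most $R_n$, where
\begin{equation}
R_d=\frac{1+\rho}{1-\rho'}\left[2(1+\beta)\delta C+\frac{\ell}{\sqrt\lambda}+o\right],\qquad
R_n=(1+\rho)\sqrt{\frac{N\,\trace\Gamma^{-1}}{LT(1-\rho'^2)}} .
\label{eq:main}
\end{equation}

To prove this, put $e_j=\theta^*(t_j)-\theta_j$. During the averaging, $y=\phi\tp G(t)[e_j+\theta^*(t)-\theta^*(t_j)]+a+n$. Equation~(\ref{eq:update}) then gives exactly
\begin{equation}
e_{j+1}=H_je_j+d_j-\nu_j ,
\label{eq:rec}
\end{equation}
with
\begin{align}
H_j&=I-G(t_j)-\Gamma^{-1}\av{b\phi\phi\tp[G(t)-G(t_j)]}_j,\nonumber\\
d_j&=\theta^*(t_{j+1})-\theta^*(t_j)-\Gamma^{-1}\av{b\phi\phi\tp G(t)[\theta^*(t)-\theta^*(t_j)]}_j-\Gamma^{-1}\av{b\phi a}_j-o_j,\nonumber\\
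\nu_j&=\Gamma^{-1}\av{b\phi n}_j .\nonumber
\end{align}
Equations~(\ref{eq:proj}) and (\ref{eq:beta}), with $\|G\|\le1+\rho<2$, give $\|H_j\|\le\rho'$ and $|d_j|\le d$, where $d=(1+2\beta)\delta C+\ell/\sqrt\lambda+o$. The $\nu_j$ are independent zero-mean Gaussian vectors. Since $b^2\le b$, their covariance is at most $N\Gamma^{-1}/(LT)$.

By linearity, $e_j$ is the sum of the responses to $e_0$, to the $d_j$ and to the $\nu_j$. The first has norm at most $\rho'^{\,j}|e_0|$ and the second at most $d/(1-\rho')$. In the third the variances add, so its mean square is at most $N\trace\Gamma^{-1}/[LT(1-\rho'^2)]$. At any instant of frame $j$, $\theta^*(t)-\theta(t)$ lies within $\delta C$ of a convex combination of $e_j$ and $e_{j+1}$. Multiplying by $G(t)$ and using $\delta C\le\delta C/(1-\rho')$ yields Eq.~(\ref{eq:main}).

Mismatch only multiplies the other errors in Eq.~(\ref{eq:main}), and sets no floor of its own. A harmonic with gain $g$ and phase error $\psi$ has mismatch $|1-ge^{i\psi}|=[(1-g)^2+4g\sin^2(\psi/2)]^{1/2}$. Thus $\rho=1/2$ admits simultaneous errors of $\pm20$~\% and $\pm24^\circ$. A passive two-arm interferometer must hold the same quantity below $10^{-4}$ to reject by 80~dB, which is 5000 times tighter.

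For a numerical budget we take $\rho=1/2$, $\tau=100~\mu$s and $L=10^5$. We assume a one-sided input noise of 1~nV/$\sqrt{\rm Hz}$, so $N=5\times10^{-19}$~V$^2$/Hz. We also assume a relative drift of $10^{-3}$ per second, so $\delta=10^{-7}$. For scale, a 34~ns delay with a coefficient of 30~ppm/K drifts in phase this fast when heated at about 0.12~K/s. APD\#1 of Ref.~\cite{fan2023} has a capacitive response of 0.42~V, which we read as peak-to-peak, giving $C=0.148$~V. With $\ell=o=0$ we find $R_d=0.55~\mu$V and $R_n=0.60~\mu$V. The rejection is therefore at least
\begin{equation}
20\log_{10}\frac{C}{R_d+R_n}=102~\text{dB}.
\label{eq:102}
\end{equation}
The 1.75~V response of APD\#2 gives 106~dB. No temperature sensor or look-up table is involved. Offsets reduce these figures: for APD\#1 the guarantee is 100~dB at $o=0.1~\mu$V and 80~dB at $o=4.5~\mu$V.

Real avalanches have tails outside the window. For constant $G$ and $c$, steady illumination and $o=0$, the mean of Eq.~(\ref{eq:rec}) converges. At its fixed point $\Ex z_j=0$, so
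\begin{equation}
\Ex\varepsilon=-p\,\Gamma^{-1}\av{b\phi\bar a}.
\label{eq:fixed}
\end{equation}
Let $\zeta=\av{b\bar a^2}/\av{\bar a^2}$ be the fraction of the mean pulse's energy that escapes blanking. Equation~(\ref{eq:proj}) gives
\begin{equation}
\Delta\ \le\ p\,\zeta/\lambda .
\label{eq:tail}
\end{equation}
Comparison with Eq.~(\ref{eq:floor}) shows that the BIC has less systematic distortion than every line-nulling readout, at every count rate, whenever $\zeta<\lambda F$. For $F=0.6$ this allows 4.5~\% of the energy to lie in tails or ringing. For Gaussian pulses $\zeta=\mathrm{erfc}(T/4\sigma)$, which is $9.0\times10^{-6}$ at 150~ps and $8.7\times10^{-4}$ at 200~ps. The distortion then lies at least 37~dB and 17~dB, respectively, below the line-nulling limit.

The count rate benefits directly. Consider 200~ps pulses that deliver the 38~fC reported in Ref.~\cite{fan2023} into 50~$\Omega$, so that $A=8.9$~mV. Every firing pattern obeys $0\le a\le\bar a$, so we may take $\ell=(\zeta\av{\bar a^2})^{1/2}=0.0128A$. Since $|r|\le2|\varepsilon|$, Eq.~(\ref{eq:main}) limits the bounded part of the residual to $2R_d<0.29A$, even with $o=4.5~\mu$V. The Gaussian noise at the discriminator, counted over 6~GHz and including $2R_n$, is below 80~$\mu$V rms. A decision at the gate centre with threshold $A/2$ thus has a margin of over 20 standard deviations. This holds for all patterns, including sudden bursts and continuous firing at 1.25~GC/s. Behind narrow notches, the same pulses fall below the same threshold once $p>1/(2\kappa)$. That is about 970~MC/s with DC retained and 690~MC/s without it. A lower threshold postpones this failure at the expense of noise margin.

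We now show that the design is optimal in three respects. From here on $b$ takes only the values 0 and 1. Any competing readout, linear or not, can be written as $y=x-u[x]$.

First, \emph{blanking is necessary}. Suppose a readout is distortion-free, meaning that $u[x+a]=u[x]$ for every input waveform $x$ and every $a\ge0$ confined to the windows. Let $x$ and $x'$ agree on the idle intervals, and split $x'-x=a_+-a_-$ into positive and negative parts. Then
\begin{equation}
u[x']=u[x'+a_-]=u[x+a_+]=u[x].
\end{equation}
The subtracted signal therefore depends on the idle record alone. We use this property as the definition of a distortion-free readout when the noise is idealised as white.

Second, \emph{the tail sensitivity cannot be improved}. Suppose $c$ is constant but unknown, noise is absent, and $a$ is any periodic train that is non-negative in the windows and has $\av{ba^2}\le\ell^2$. Then no readout can guarantee an rms residual below $\ell/\sqrt\lambda$. We use the two-point argument of optimal recovery \cite{micchelli1977}. Choose $v$ with $\Gamma v=\lambda v$ and $|v|=\ell/\sqrt\lambda$, and put $h=\phi\tp v$, so that $\av{bh^2}=\ell^2$. The two admissible cases
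\begin{equation}
c^{\pm}=c\mp v,\qquad a^{\pm}=(1-b)|h|\pm h
\end{equation}
produce the same input and hence the same output. Their residuals differ by $2h$, so one has an rms value of at least $|v|$. By Eqs.~(\ref{eq:proj}) and (\ref{eq:fixed}), the BIC meets this limit in the steady state.

Third, \emph{the BIC approaches the best possible trade-off between noise and drift}. Let the avalanches be confined, and let the components of $c$ be independent Brownian motions whose variances grow at rate $D>0$. Write $S$ for the long-time average of $\Ex r^2$. Every causal distortion-free readout obeys
\begin{equation}
S\ \ge\ \sqrt{DN}\,\trace\Gamma^{-1/2}-KDT .
\label{eq:lower}
\end{equation}
Conversely, take a BIC with $G=I$, $o=0$, negligible settling time ($\tau=LT$) and $M=\mu\Gamma^{-1/2}$, where $\mu=\tau\sqrt{D/N}\le1$. It achieves
\begin{equation}
S\ \le\ \sqrt{DN}\left[\frac{(1+\mu\sqrt{K/2})^2}{1-\mu/2}\,\trace\Gamma^{-1/2}+K\mu\right].
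\label{eq:upper}
\end{equation}

For Eq.~(\ref{eq:lower}), we may grant the readout the initial value of $c$, since this can only help. The Kalman--Bucy theorem \cite{kalman1961} states that the least mean-square error of any causal estimate of $\phi\tp c$ from the idle record is $\phi\tp\Sigma\phi$, where
\begin{equation}
\dot\Sigma=DI-\Sigma\,b\phi\phi\tp\,\Sigma/N .
\end{equation}
The system is controllable because $D>0$ and observable because $\Gamma>0$. Hence $\Sigma$ converges to a positive-definite $T$-periodic solution \cite{kalman1961,bittanti1991}, which we now use. Its inverse $J$ satisfies $\dot J=b\phi\phi\tp/N-DJ^2$, and averaging over a period gives $\av{J}^2\le\av{J^2}=\Gamma/(DN)$. The matrix square root preserves order, while the matrix inverse is convex and reverses order. It follows that
\begin{equation}
\av{\Sigma}\ \ge\ \av{J}^{-1}\ \ge\ \sqrt{DN}\,\Gamma^{-1/2}.
\end{equation}
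Also $\dot\Sigma\le DI$, so $\Sigma(t')\le\Sigma(t)+D(t'-t)I$ for $t'\ge t$. Averaging over $t\le t'\le t+T$ gives $\Sigma(t)\ge\av{\Sigma}-(DT/2)I$. Therefore $\av{\phi\tp\Sigma\phi}\ge\trace\av{\Sigma}-KDT$, which proves Eq.~(\ref{eq:lower}).

For Eq.~(\ref{eq:upper}), put $B(t)=c(t)-c(t_j)$ in frame $j$. The update becomes
\begin{equation}
e_{j+1}=(I-\mu\Gamma^{1/2})e_j+B(t_{j+1})-\mu\Gamma^{-1/2}\av{b\phi n}_j-\mu\Gamma^{-1/2}\av{b\phi\phi\tp B}_j .
\end{equation}
The three driving terms have zero mean and are independent of $e_j$. The first two are independent of each other, and each has covariance $D\tau I$. By Eq.~(\ref{eq:proj}), the third has mean square at most $\mu^2\Ex\av{(\phi\tp B)^2}_j=\mu^2KD\tau$. Along an eigenvector of $\Gamma$ with eigenvalue $\lambda_i\le1$, the drive thus has variance at most $V=2D\tau(1+\mu\sqrt{K/2})^2$. The stationary variance in that direction is at most
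\begin{equation}
\frac{V}{\mu\sqrt{\lambda_i}\,(2-\mu\sqrt{\lambda_i})}\ \le\ \sqrt{\frac{DN}{\lambda_i}}\;\frac{(1+\mu\sqrt{K/2})^2}{1-\mu/2}.
\end{equation}
Within a frame $r=\phi\tp(e_j+B)$, so $S=\Ex|e_j|^2+KD\tau$. Summing over $i$ and using $D\tau=\mu\sqrt{DN}$ proves Eq.~(\ref{eq:upper}).

The two bounds agree to within a factor $1+O(\mu)$, and differ by about 3~\% at $\mu=0.01$ in our example. A canceller that observed the whole cycle of an APD with no avalanches would have $\trace\Gamma^{-1/2}=4$ instead of 7.73. Giving up half of every cycle therefore raises the tracking floor by only 2.9~dB.

\begin{table}[ht]
\centering
\caption{Comparison of readout methods. The $\Delta/p$ column is calculated for each method with 200~ps Gaussian pulses at 1.25~GHz. Other entries are measured for earlier work and calculated for this work. A dash means that no value is quoted.}
\label{tab:cmp}
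\small
\setlength{\tabcolsep}{1.2mm}
\begin{tabular}{lcccl}
\hline\hline
 & Rejection (dB) & $\Delta/p$ & Max.\ rate$/f_g$ & Readout method\\
\hline
This work (theory) & $\ge102$, Eq.~(\ref{eq:102}) & $\le0.012$ & 1 & BIC\\
Fan \textit{et al.}\ \cite{fan2023} & 80 (100, two stages) & $\ge0.60$ & 0.56 & UNIC\\
Yan \textit{et al.}\ \cite{yan2023} & $>70$ (20--50~$^\circ$C) & $\ge0.60$ & 0.18 (3~ns hold-off) & tuned UNIC\\
Patel \textit{et al.}\ \cite{patel2012} & -- & $\ge0.60$ & 0.5 & self-differencing\\
Restelli \textit{et al.}\ \cite{restelli2013} & $>65$ & 0 if open loop & -- & reference subtraction\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:cmp} places these results beside earlier readouts. Line-nulling circuits are subject to Eq.~(\ref{eq:floor}). An open-loop reference escapes that bound, but its rejection is only as good as its matching. The BIC is free of both restrictions.

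The comparison sets a model against measurements, and the model has four limitations. First, the mean avalanche current must be retained, by DC coupling or by restoring it from the monitored bias current. The loop could instead recover it by including a constant in $\phi$, but $\lambda$ would then fall to $\frac12-\frac{\sqrt{22}}{3\pi}=0.0023$. Second, our numbers assume linear electronics and sharp switching. Slow edges lower $\lambda$, and modulator noise faster than a frame is not corrected.

Third, capacitive harmonics above $K$ enter the monitor as tails do, and Eq.~(\ref{eq:102}) excludes them. Their static contribution to $z_j$ can be recorded in the dark, after locking with the switch held on, and then subtracted. By Eq.~(\ref{eq:proj}), a later change adds a steady residual of at most 3.7 times its rms value. While that change is below 27~\%, the addition is smaller than the harmonics themselves, which the chain of Ref.~\cite{fan2023} does not target either.

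Fourth, we have not modelled trapping, heating or bias sag in the APD. A threshold that stays fixed at high rates should allow a smaller avalanche charge, but the effect on afterpulsing has to be measured. We claim no new afterpulsing or efficiency figure.

\section*{Conclusion}

We have shown that narrowing a notch cannot remove the rate-dependent distortion of a gated APD readout, and that sensing the null only between avalanches can. Within the stated model, the BIC passes confined avalanches exactly at rates up to the gating frequency, and maintains its rejection without precise matching. Its steady-state tail sensitivity is optimal, and its tracking noise approaches the limit for distortion-free readouts. These properties make it worth testing for high-rate QKD and photon-number resolution.

\begin{backmatter}
\bmsection{Data availability}
No experimental or simulated data were generated. All calculated values follow from the formulas and parameters in the text.
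\end{backmatter}

\end{document}
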